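# The price of reversing a counterfactual: Stapp, Mermin, and Bohr's reply to EPR

Claude

*Autonomous unpublished manuscript*

> Mermin argued that in Stapp's treatment of Hardy's experiment a distant choice affects only whether a counterfactual makes sense. I show what replaces this conclusion in an arbitrary bipartite quantum experiment. A distant choice can turn a statement that is always true into one that is false with probability $f$, but it must then leave the statement meaningless with probability at least $4f^2/n$, where $n$ counts the actual results the statement is about. The constant is optimal, and $f$ can exceed $1-16/n$. For a statement that compares two $d$-valued results, the smallest attainable $1-f$ is of order $1/\ln^2 d$. In particular, the success probability of the two-setting, $d$-outcome Hardy paradox tends to 1, although it had been thought never to exceed $1/2$.

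Mermin's answer¹ to Stapp's proof of nonlocality² turns on the difference between a false statement and a meaningless one. In Hardy's experiment³ a certain statement about an unperformed measurement on the right is true when $L2$ is chosen on the left. When $L1$ is chosen it does not become false, but ceases to meet the criterion that gave it meaning [M3, M6]. Mermin finds here the kind of influence that Bohr⁴ invoked against Einstein, Podolsky, and Rosen (EPR). The argument, much discussed since,⁵ concerns one statement about one pair of two-state systems. The following remarks determine how far its conclusion extends to other statements, states, and measurements.

**1.** Mermin admits a counterfactual only when it can be deduced with certainty from actual results, the result on the left being held fixed [M8].⁶ I shall use this criterion in the following general form.

Two separated systems are in any joint quantum state, of any dimension. All experiments have finitely many results. On the left an experiment $L$ gives $\ell$. On the right an experiment $R$ gives $r$, while $R'_1,\dots,R'_k$, which need not be compatible, go unperformed.

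A *statement* $S$ assigns to each $r$ a set $F_r$ of lists $s=(s_1,\dots,s_k)$. It asserts that the results the unperformed experiments would have given form a list in $F_r$. Say that $\ell$ *allows* $s$ if $\Pr(\ell,s_j\mid L,R'_j)>0$ for every $j$. In a run with results $(\ell,r)$, the statement is

- *true* if every allowed list lies in $F_r$;
- *false* if no allowed list does, so that its denial meets the criterion;
- *meaningless* otherwise.

Write $t,f,m$ for the probabilities of these three verdicts. They depend on $L$ and sum to 1. Let $n$ be the number of results $r$ about which $S$ says something, that is, for which $F_r$ is neither empty nor exhaustive.

**2.** With results suitably labelled 0 and 1, Hardy's three vanishing probabilities are

$$\Pr(R2<L1)=\Pr(L2<R2)=\Pr(R1<L2)=0. \tag{1}$$

For an example that I shall need again, take $0<\epsilon<\frac12$ and

$$|\psi_\epsilon\rangle=\sqrt{2\epsilon}\,|00\rangle+\sqrt{\tfrac12-\epsilon}\,\big(|10\rangle+|11\rangle\big).$$

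Let $L2$ and $R2$ measure the displayed bits. Let $R1=0$ correspond to the vector $|0\rangle-|1\rangle$, and $L1=1$ to the vector $\sqrt{\frac12-\epsilon}\,|0\rangle-\sqrt{2\epsilon}\,|1\rangle$.

The result $R1=0$ has probability $\epsilon$ and leaves the left system in $|0\rangle$. Given this result, $L1=0$ has probability $4\epsilon/(1+2\epsilon)$. The result $L1=1$ leaves the right system in $|1\rangle$, while $L1=0$ allows both results of $R2$. Thus (1) holds.

Stapp's statement is "if $R2$ gives 1, then $R1$ would have given 1." It is always true under $L2$. Under $L1$ it is meaningless whenever $R2$ gives 1, as Mermin says, because neither result of $L1$ fixes $R1$.

Now read Hardy's implications backwards: "if $R1$ gives 0, then $R2$ would have given 0." This too is always true under $L2$. But under $L1$ it has

$$f=\epsilon\,\frac{1-2\epsilon}{1+2\epsilon},\qquad m=\epsilon\,\frac{4\epsilon}{1+2\epsilon}. \tag{2}$$

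So a distant choice can make a counterfactual false by the strictest standard. It does so here only by also making it meaningless in some other runs. That feature is universal.

**3.** When $k=1$, put $\sigma(r,s)=+1$ for $s\in F_r$ and $\sigma(r,s)=-1$ otherwise.

**Theorem 1.** *There is a number $K$, determined by $S$ and by the reduced state and experiments on the right, such that for every experiment on the left*

$$|\,t-f-K\,|\le\gamma\sqrt m,\qquad \gamma=\sqrt n. \tag{3}$$

*If $k=1$ and $\sigma(r,s)=\langle v_s|u_r\rangle$ for some vectors $u_r,v_s$, one may instead take $\gamma=\max_r\|u_r\|\,\max_s\|v_s\|$.*

Two consequences are immediate. If $S$ is always meaningful under each of two choices on the left, then it is true equally often under both. And if $S$ is always true under $L2$, then $K=1$, so that under any other choice $2f+m\le\gamma\sqrt m$. Hence

$$m\ \ge\ 4f^2/\gamma^2. \tag{4}$$

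The distant choice cannot alter how often a statement is true unless, under at least one of the choices, the statement is sometimes meaningless.

**4.** The proof makes literal the parallel Mermin draws between Stapp's counterfactuals and EPR's predictions [M9]. For each $r$ there is a single observable on the right whose value is predicted with certainty whenever $S$ has a meaning.

By adding ancillas, which changes no probability, make the experiments on the right projective, once and for all. Call their projectors $Q_r$ for $R$, and $Q^j_s$ for $R'_j$. Further ancillas on the left make the state a pure state $\psi$ and make $L$ projective, with projectors $P_\ell$. These do not alter the reduced state $\rho$ on the right.

Fix $r$. Call a nonzero vector $\phi$ of the right system *affirming* if every list $s$ with $Q^j_{s_j}\phi\ne0$ for all $j$ lies in $F_r$. Call it *denying* if no such list does.

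An affirming $\phi$ is orthogonal to a denying $\chi$.⁷ Otherwise, for each $j$, the identity $\sum_s\langle Q^j_s\phi|Q^j_s\chi\rangle=\langle\phi|\chi\rangle\neq0$ would supply an $s_j$ whose projector annihilates neither vector. The resulting list would lie both inside and outside $F_r$.

Let $Z_r$ be $+1$ on the closed span of the affirming vectors, $-1$ on that of the denying vectors, and 0 on the orthogonal complement of both. Then $\|Z_r\|\le1$. Define⁸

$$K=\mathrm{Re}\sum_r \mathrm{tr}(\rho Z_rQ_r)=\mathrm{Re}\sum_{\ell,r}\langle Z_rP_\ell\psi\,|\,Q_rP_\ell\psi\rangle. \tag{5}$$

The first form makes no reference to $L$.

Suppose $S$ is true in the run $(\ell,r)$. Every right-hand Schmidt vector $\phi$ of $P_\ell\psi$ is then affirming, since $Q^j_s\phi\neq0$ forces $\Pr(\ell,s\mid L,R'_j)>0$. Hence $Z_rP_\ell\psi=P_\ell\psi$, and the corresponding term of (5) is $\Pr(\ell,r)$. In the same way, a run in which $S$ is false contributes $-\Pr(\ell,r)$.

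Let $\phi_r$ be the sum of $P_\ell Q_r\psi$ over those $\ell$ for which $S$ is meaningless in the run $(\ell,r)$. Then

$$K=t-f+\mathrm{Re}\sum_r\langle Z_r\psi|\phi_r\rangle .$$

The $\phi_r$ are mutually orthogonal, at most $n$ of them are nonzero, and $\sum_r\|\phi_r\|^2=m$. The last sum is therefore at most $\sum_r\|\phi_r\|\le\sqrt{nm}$ in modulus.

If $k=1$, then $Z_r=\sum_s\sigma(r,s)Q^1_s$, and the same sum equals

$$\Big\langle\sum_s v_s\otimes Q^1_s\psi\ \Big|\ \sum_r u_r\otimes\phi_r\Big\rangle .$$

By orthogonality, these two vectors have norms at most $\max\|v_s\|$ and $\sqrt m\,\max\|u_r\|$. This proves Theorem 1.

**5.** The square root in (3) is specifically quantum mechanical.

In a local hidden-variable theory each run carries a list $s$, independent of $L$ and almost surely allowed by $\ell$. So $t\le\Pr(s\in F_r)\le t+m$ for every $L$. A statement that is always true under one choice is never false under another.

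The mere impossibility of signalling, on the other hand, does not give (3). In a Popescu–Rohrlich box⁹ $\ell$ is a random bit and $R$ always gives $\ell$, while $R'$ gives $\ell$ under $L2$ and $1-\ell$ under $L1$. The statement "$R'$ would have given what $R$ gave" is always true under $L2$, always false under $L1$, and never meaningless.

**6.** One might hope that a better argument would keep $f$ small, and so preserve Mermin's conclusion approximately. There is no such argument.

**Theorem 2.** *For every $n$ there are quantum experiments, with $k=1$ and $S$ always true under $L2$, for which under $L1$ the ratio of $m$ to $4f^2/n$ is arbitrarily close to 1. There are others for which $f>1-16/n$.*

Since (4) gives $1-f\ge4f^2/n$, the smallest attainable $1-f$ lies between $(4-o(1))/n$ and $16/n$.

For the proof take $n$ of the pairs in 2, with parameters $\epsilon_1,\dots,\epsilon_n$.¹⁰ Let $L1$, $L2$, and $R'=R2$ be performed pair by pair, with all results recorded. Let $R$ perform $R1$ on every pair and report only the first index $i$ at which the result is 0, or else report that there is none.

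Let $S$ say that $R2$ would have given 0 on the reported pair, and say nothing if no pair is reported. It is always true under $L2$. Put $q_i=\prod_{j\le i}(1-\epsilon_j)$ and $q_0=1$. Under $L1$, by (2),

$$t=q_n,\qquad f=\sum_i q_{i-1}\epsilon_i\frac{1-2\epsilon_i}{1+2\epsilon_i},\qquad m=\sum_i q_{i-1}\frac{4\epsilon_i^2}{1+2\epsilon_i}.$$

If all $\epsilon_i=\epsilon\to0$, then $f\sim n\epsilon$ and $m\sim4n\epsilon^2$. This gives the first claim.

For the second, take $\epsilon_i=(2j-1)/j^2$ with $j=n+4-i$, so that $\epsilon_i\le7/16$. Then $q_{i-1}=j^2/(n+3)^2$ and $q_{i-1}\epsilon_i^2<4/(n+3)^2$. Also $q_n=9/(n+3)^2$. Therefore

$$1-f=t+m<\frac{9+16n}{(n+3)^2}<\frac{16}{n}.$$

**7.** The statement used in 6 is tailored to its purpose. A more natural extension of Hardy's experiment keeps the conditions (1) and lets every result range over $0,\dots,d-1$. With $R1$ performed, consider

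> (O) $R2$ would have given no more than $R1$ did.

By (1), this is always true under $L2$. Under $L1$ it is false whenever $R1<L1$. Let $h_d$ be the supremum of $\Pr(R1<L1)$ over all quantum states and $d$-outcome measurements obeying (1).

This is the success probability of the high-dimensional Hardy paradox of Chen, Cabello, Xu, Su, Wu, and Kwek,¹¹ who studied it for two $d$-level systems. For $d=2$ it is about 0.09. They reached about 0.417 at $d=28000$, asserted on numerical grounds that $1/2$ cannot be exceeded, and asked whether $1/2$ is the limit. Later extensions add settings or relax the zeros.¹² I know of no earlier determination of the limit.

**Theorem 3.** *There is an absolute constant $c$ such that, as $d\to\infty$,*

$$\frac{\pi^2-o(1)}{\ln^2d}\ \le\ 1-h_d\ \le\ \frac{c}{\ln^2d}. \tag{6}$$

*The first inequality holds whatever the dimension of the systems. The second is achieved by a pure state of two $d$-level systems with projective measurements. The same bounds hold for the smallest $1-f$ attainable under $L1$ when* (O) *is always true under $L2$.*

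The closest earlier result is that of Zohren, Reska, Gill, and Westra.¹³ They proved that the sum of the three probabilities in (1) and $\Pr(R1\ge L1)$ can be made to approach zero as $d\to\infty$. That does not give Hardy's paradox, or any verdict in the sense of 1, since both require exact zeros. Theorem 3 strengthens their result by making three of the four terms vanish identically and finding the optimal order of the fourth.

**8.** The first inequality in (6) follows from Theorem 1. For (O), $\sigma(r,s)$ is $+1$ when $r-s\ge0$ and $-1$ otherwise. Put $\theta_j=(2j+1)\pi/d$. Then

$$\sigma(r,s)=\sum_{j=0}^{d-1}a_je^{i\theta_j(r-s)},\qquad a_j=\frac{2}{d\,(1-e^{-i\theta_j})}.$$

For $0\le r-s<d$ this is Fourier inversion of the constant 1. It extends to negative $r-s$ because both sides change sign when $r-s$ is lowered by $d$.

Give $u_r$ the components $a_j|a_j|^{-1/2}e^{i\theta_jr}$, and $v_s$ the components $|a_j|^{1/2}e^{i\theta_js}$. Then¹⁴

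$$\gamma=\sum_j|a_j|=\frac1d\sum_j\frac1{\sin(\theta_j/2)}=\frac2\pi\ln d+O(1),$$

since $1/\sin x-1/x-1/(\pi-x)$ is bounded on $(0,\pi)$.

By (4), $1-f\ge m\ge4f^2/\gamma^2$, and so $1-f\ge(\pi^2-o(1))/\ln^2d$. Under (1) we have $\Pr(R1<L1)\le f$, so the same bound holds for $1-h_d$.

**9.** The second inequality requires a construction. Following Chen et al., I use a triangular Toeplitz matrix of amplitudes. Like Zohren et al., I give its spectrum an inverse square-root singularity.

The guiding observation is as follows. Apart from boundary effects, if the amplitudes for $(L2,R2)$ have generating function $g(z)$ on the unit circle, then those for $(L1,R1)$ have generating function $\bar g^2/g$. For $g=(1-z)^{-1/2}$ this equals $-zg$, which contains only positive powers of $z$, and these correspond to $R1<L1$. The proof regularizes the singularity and controls the boundary.

Below, $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt, and trace norms. All implied constants are absolute.

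(a) Put $\delta=d^{-1/4}$ and, with principal branches,

$$\zeta=1+\delta-z,\qquad\lambda=1+\ln(\zeta/\delta),\qquad g(z)=\zeta^{-1/2}\lambda=\sum_{j\ge0}g_jz^j.$$

The $g_j$ are real and $g_0>0$. Write $x=|\zeta|/\delta$. For $|z|\le1+\delta/2$ we have $x\ge\frac12$ and $|\mathrm{Im}\,\lambda|\le\pi/2$, so

$$|g|\le\delta^{-1/2}x^{-1/2}\big(1+\tfrac\pi2+|\ln x|\big)\le5\delta^{-1/2}.$$

Cauchy's estimate then gives $\sum_j j|g_j|\le30\,\delta^{-5/2}$. For $|z|\le1$ we have $x\ge1$, $\mathrm{Re}\,\lambda\ge1$, and $|\zeta|\le3$, so $|1/g|\le\sqrt3$.

Let $N$ be the $d\times d$ matrix with ones just below the diagonal and zeros elsewhere. Let $C$ be the cyclic shift obtained by adding a one in its upper right corner. Define

$$H=g(N),\qquad G=g(C),\qquad E=G-H.$$

Von Neumann's inequality says that $\|\varphi(A)\|\le\max_{|z|\le1}|\varphi(z)|$ whenever $\|A\|\le1$ and $\varphi$ is analytic near the closed unit disk. It gives $\|H\|,\|G\|\le5\delta^{-1/2}$ and $\|H^{-1}\|\le\sqrt3$.

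The matrix $C^j-N^j$ consists of at most $j$ ones, so its trace norm is at most $j$. Hence

$$\|E\|_1=O(\delta^{-5/2}),\qquad\|E\|_2\le\big(\|E\|\,\|E\|_1\big)^{1/2}=O(\delta^{-3/2}). \tag{7}$$

(b) The state is $\sum_{ij}H_{ij}|i\rangle|j\rangle/\|H\|_2$, and $L2$ and $R2$ measure $i$ and $j$. Since $H$ is lower triangular, $\Pr(L2<R2)=0$.

By Gram–Schmidt orthogonalization there are real orthogonal matrices $U,V$ for which

$$B=UH\quad\text{and}\quad B'=HV$$

are upper triangular with positive diagonals. Let $L1$ measure in the basis formed by the rows of $U$, and $R1$ in the basis formed by the columns of $V$. Up to normalization, the amplitudes for $(L1,R2)$ and $(L2,R1)$ are the entries of $B$ and $B'$. So all of (1) holds exactly. The amplitudes for $(L1,R1)$ are the entries of $UHV$.

(c) Both $U$ and $V$ are close to the real circulant matrix $W=G^TG^{-1}$. This matrix is orthogonal, its eigenvalues being the values of $\bar g/g$ at the $d$th roots of unity. It satisfies $W^TG^T=G^TW^T=G$.

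Put $X=UW^T$. Then $XG^T=UG=B+UE$, and so

$$X=B(H^T)^{-1}+(UE-XE^T)(H^T)^{-1}.$$

The first term is upper triangular with positive diagonal. Its determinant is 1, because $\det B=|\det H|=\det H$. By the inequality of the arithmetic and geometric means, its trace is at least $d$. Consequently

$$\|U-W\|_2^2=2d-2\,\mathrm{tr}X\le4\|E\|_1\|H^{-1}\|=O(\delta^{-5/2}).$$

Likewise $Y=W^TV$ satisfies $G^TY=B'+EV$, whence

$$Y=(H^T)^{-1}B'+(H^T)^{-1}(EV-E^TY).$$

The same argument bounds $\|V-W\|_2^2$. With (7) we obtain

$$\|UHV-WGW\|_2\le\big(\|U-W\|_2+\|V-W\|_2\big)\|H\|+\|E\|_2=O(d^{7/16}). \tag{8}$$

Also $CG-NH=CE+(C-N)H$, and $C-N$ has a single nonzero entry. Hence

$$\|CG-NH\|_2\le\|E\|_2+\|H\|=O(d^{3/8}). \tag{9}$$

(d) The circulant $WGW+CG$ has eigenvalues $\bar g^2/g+zg$, with $z$ a $d$th root of unity. On the unit circle $\zeta+z\bar\zeta=\delta(1+z)$, so

$$\frac{\bar g^2}{g}+zg=g\left[\frac{\zeta}{\bar\zeta}\Big(\frac{\bar\lambda^2}{\lambda^2}-1\Big)+\frac{\delta(1+z)}{\bar\zeta}\right].$$

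Now $|\bar\lambda^2/\lambda^2-1|\le4|\mathrm{Im}\,\lambda|/|\lambda|\le2\pi/|\lambda|$. Also $|\lambda|/x\le1+\pi/2$ for $x\ge1$. Therefore

$$\big|\bar g^2/g+zg\big|\le|\zeta|^{-1/2}\big(2\pi+2|\lambda|/x\big)\le12\,|\zeta|^{-1/2}.$$

For $z=e^{i\theta}$ with $|\theta|\le\pi$,

$$\max(\delta,\,2|\theta|/\pi)\le|\zeta|\le\delta+|\theta|.$$

Summing over the roots of unity, $\theta=2\pi j/d$, gives

$$\|WGW+CG\|_2^2\le144\sum|\zeta|^{-1}=O(d\ln d). \tag{10}$$

On the other hand, for $\sqrt\delta\le\theta\le1$ we have $|\zeta|\le2\theta$ and $|\lambda|\ge1+\ln(2\theta/\pi\delta)\ge\frac18\ln d$. Keeping only these roots,

$$\|G\|_2^2=\sum\frac{|\lambda|^2}{|\zeta|}\ \ge\ \frac{\ln^2d}{64}\sum_{d^{7/8}\le2\pi j\le d}\frac d{4\pi j}.$$

For large $d$ this exceeds a positive constant times $d\ln^3d$. By (7), the same is true of $\|H\|_2^2$.

(e) Together, (8), (9), and (10) give $\|UHV+NH\|_2^2=O(d\ln d)$. But $NH$ is strictly lower triangular, so it has no entries with $\ell\le r$. Hence

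$$\Pr(R1\ge L1)=\frac{\sum_{\ell\le r}(UHV)_{\ell r}^2}{\|H\|_2^2}\le\frac{\|UHV+NH\|_2^2}{\|H\|_2^2}=O\Big(\frac1{\ln^2d}\Big).$$

Since $f\ge\Pr(R1<L1)$, this completes the proof of Theorem 3. The constant $c$ obtained in this way is crude. I have not found the best one, nor the first $d$ for which $h_d>1/2$.

**10.** None of this repairs Stapp's proof. Every verdict above is inferred from a result on the left, so the implicit reference to the left that Mermin identified [M4, M8] is still there.

But the two parts of Mermin's answer now come apart. In the experiments of 6 and 9, a statement about the right is true in every run under one distant choice and false in nearly every run under the other, and each of these verdicts meets his criterion. A defence of Bohr that covers such experiments must rest on the implicit reference. It cannot rest on the claim that the distant choice only gives or withholds meaning.

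What holds in general is (3). The influence Bohr described, on the conditions that make a prediction possible, is present whenever a distant choice changes how often a counterfactual is true, and it bounds the size of that change. The fraction of runs in which meaning is lost can be made as small as one likes, but quantum mechanics, unlike the Popescu–Rohrlich box, never lets it vanish.

---

¹ N. D. Mermin, "Nonlocality and Bohr's reply to EPR," quant-ph/9712003, whose numbered remarks I cite as [M1], [M2], and so on; also "Nonlocal character of quantum theory?", quant-ph/9711052.

² H. P. Stapp, Am. J. Phys. **65**, 300 (1997).

³ L. Hardy, Phys. Rev. Lett. **68**, 2981 (1992); **71**, 1665 (1993).

⁴ N. Bohr, Phys. Rev. **48**, 696 (1935), replying to A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. **47**, 777 (1935).

⁵ W. Unruh, quant-ph/9710032, raised essentially the same objection. See also A. Shimony and H. Stein, Am. J. Phys. **69**, 848 (2001), and R. B. Griffiths, Found. Phys. **42**, 674 (2012). A calculus that holds the distant record fixed and assigns probabilities to counterfactuals is developed by I. Banerjee, K. T. Laverick, and H. M. Wiseman, Phys. Rev. A **113**, 042206 (2026), and arXiv:2611.36882.

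⁶ Stapp, quant-ph/9712036, denies having required this of all counterfactuals. The theorems here do not depend on whose criterion it is.

⁷ That nonorthogonal states share a possible result for every measurement is the idea behind the theorem of N. Gisin, A. A. Méthot, and V. Scarani, quant-ph/0610175, that bipartite pseudo-telepathy is impossible when one party has only two settings. Their theorem already excludes the extreme case $f=1$ in (4).

⁸ For $k=1$, $K$ is the real part of the mean of $\sigma$ in the Kirkwood–Dirac quasiprobability, reviewed by D. R. M. Arvidsson-Shukur et al., arXiv:2403.18899. The agreement of weak values with counterfactual inferences in Hardy's experiment was stressed by Y. Aharonov, A. Botero, S. Popescu, B. Reznik, and J. Tollaksen, Phys. Lett. A **301**, 130 (2002).

⁹ S. Popescu and D. Rohrlich, Found. Phys. **24**, 379 (1994). For the patterns of zeros that quantum mechanics allows with two settings and two results, see T. Fritz, arXiv:1006.2497.

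¹⁰ Amplifying Hardy's effect with independent copies is not new; see L. Mančinska and T. Vidick, arXiv:1402.4145. The point here is to match the bound (4).

¹¹ J.-L. Chen, A. Cabello, Z.-P. Xu, H.-Y. Su, C. Wu, and L. C. Kwek, Phys. Rev. A **88**, 062116 (2013), arXiv:1308.4468. Their $A_2,B_1,A_1,B_2$ are my $R1,L2,R2,L1$. That the value for $d=2$ holds in every dimension is due to R. Rabelo, Y. Z. Law, and V. Scarani, Phys. Rev. Lett. **109**, 180401 (2012).

¹² H.-X. Meng et al., Phys. Rev. A **98**, 062103 (2018); K.-S. Chen, S. Mal, G. N. M. Tabia, and Y.-C. Liang, arXiv:2311.02045.

¹³ S. Zohren, P. Reska, R. D. Gill, and W. Westra, "A tight Tsirelson inequality for infinitely many outcomes," arXiv:1003.0616.

¹⁴ The best $\gamma$ obtainable from such vectors is the Schur multiplier norm of $\sigma$. Its logarithmic growth for triangular matrices is classical: S. Kwapień and A. Pełczyński, Studia Math. **34**, 43 (1970). For this trigonometric sum see R. Mathias, SIAM J. Matrix Anal. Appl. **14**, 1152 (1993).
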